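\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}

\title{Arnold diffusion in arbitrary degrees of freedom\\
without invariant cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bernard, Kaloshin and Zhang on Arnold
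diffusion for the a priori stable systems
\[
H_0(p)+\eps H_1(\theta,p,t),\qquad \theta\in\T^n,\ p\in B^n,\ t\in\T,\ n\ge 2,
\]
with $H_0$ strictly convex: for a cusp generic perturbation, the momentum of some
orbit moves by an amount independent of $\eps$. The proof uses basic weak KAM theory
and no invariant manifold theory. The genericity of the diffusion mechanism comes
from the pigeonhole principle. The argument works in class $C^r$ for every $r\ge2$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $\T=\R/\Z$, and let $B^n$ be the unit ball of $\R^n$. We study
Hamiltonians
\[
H_0(p)+\eps H_1(\theta,p,t),\qquad(\theta,p,t)\in\T^n\times B^n\times\T,
\]
of class $C^r$, $r\ge2$, whose integrable part satisfies
\begin{equation}\label{convex}
D^{-1}\,\mathrm{Id}\le\partial_p^2H_0\le D\,\mathrm{Id}.
\end{equation}
The momentum $p$ is a first integral when $\eps=0$. The following theorem says that,
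for a typical small perturbation, it can travel a distance which does not shrink with
$\eps$. We write $\mS^r$ for the unit sphere of $C^r(\T^n\times B^n\times\T)$.

\begin{mthm}\label{main}
There are an open dense set $\mU\subset\mS^r$ and continuous functions $\ell,\eps_0$
on $\mS^r$, positive on $\mU$, with the following property. Inside
\[
\mV:=\{H_0+\eps H_1:\ H_1\in\mU,\ 0<\eps<\eps_0(H_1)\},
\]
the Hamiltonians having an orbit which satisfies
\[
\|p(T)-p(0)\|>\ell(H_1)\quad\text{for some }T\in\N
\]
form an open and dense subset $\mV_1$.
\end{mthm}

For $r\ge4$ this is the main theorem of Bernard, Kaloshin and Zhang \cite{BKZ}. The
problem goes back to Arnold \cite{Ar}, and the strategy of \cite{BKZ} was proposed in
\cite{Be3}. Diffusion along paths which cross strong additional resonances is treated,
by much longer arguments, in \cite{KZ,CX}, and for autonomous analytic systems in the
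recent preprint \cite{Gu}.

The proof in \cite{BKZ} glues resonant normal forms, constructs a normally hyperbolic
cylinder, locates the Ma\~n\'e sets in it, and applies the forcing mechanisms of
\cite{Be1}. One of these mechanisms requires the homoclinic orbits of all the invariant
circles of the cylinder to be nondegenerate, and there may be uncountably many circles.
Following Cheng and Yan \cite{CY1,CY2}, this is arranged by showing that the barrier
functions are H\"older in the cohomology, and then by perturbing these functions in a
prescribed way. The H\"older estimate rests on the regularity of the strong foliations
of the cylinder.

We replace this part by two elementary observations. First, a minimal homoclinic orbit
of an invariant circle can be closed into a loop of duration $O(k)$ at an extra cost
$O(1/k)$ in action: one moves along the circle by $O(k)$ jumps, each of cost
$O(1/k^2)$. Second, the action of a given loop is an affine function of the cohomology
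and of the potential. The pigeonhole principle then shows that, for a generic
potential, each circle has only finitely many minimal homoclinic orbits. The cylinder,
its foliations, the regularity and the perturbation of barrier functions, and the
Kupka--Smale theorem are no longer needed. What remains of hyperbolicity is one estimate
on the difference of two orbits, and the normal form is a translation of the momenta.
We do not recover the complements to Theorem~\ref{main} given in \cite{BKZ}, such as
the explicit lower bound on $\ell$.

Several ingredients are borrowed. Working near one torus with irrational fast frequency
is the approach of \cite{Be2}. Proposition~\ref{thin} is a version of the localization
and graph theorems of \cite{BKZ}. Section~\ref{sec:change} is a reduced form of
Bernard's method of pseudographs \cite{Be1}, which builds on Mather's work \cite{Ma2}.
The use of a double cover is due to Fathi \cite{Fa2}, see also \cite{CP}. The quadratic
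cost of jumps underlies the results of \cite{Ma3,FFR} on the quotient Aubry set. The
principle of opposing many perturbations to few parameters is that of
\cite{CY1,CY2,BC}. We prove all that we use of these ingredients. Apart from classical
analysis and Poincar\'e's classification of circle homeomorphisms, we quote only the
facts (W1)--(W4) below and Mazur's theorem on convex functions.

\subsection{Reduction to a neighborhood of one torus}

The frequencies $\partial H_0(p)$ fill an open set, which therefore contains an
irrational multiple of a primitive integer vector. After a change of variables
$(\theta,p)\mapsto(g\theta,(g^{t})^{-1}p)$ with $g\in GL_n(\Z)$, we have an interior
point $p_0$ of the domain such that
\[
\omega:=\partial H_0(p_0)=(0,\omega^f)\in\R^{n-1}\times\R,
\qquad \omega^f\notin\mathbb Q .
\]
The norms in Theorem~\ref{main} are still taken in the original variables; they are
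equivalent to the new ones. We split vectors and angles into slow and fast parts, as in
$\theta=(\theta^s,\theta^f)\in\T^{n-1}\times\T$. On a torus, $|\cdot|$ is the distance
to $0$. By \eqref{convex}, the resonance $\Gamma:=\{\partial_{p^s}H_0=0\}$ is a $C^1$
curve through $p_0$. Let $\mU$ be the set of $H_1\in\mS^r$ which satisfy:

\begin{hyp}\label{HZ}
The function $Z(\theta^s):=\iint H_1(\theta^s,\theta^f,p_0,t)\,d\theta^fdt$ attains its
maximum at a single point, where its Hessian is negative definite.
\end{hyp}

The set $\mU$ is open. It is dense, since one can add to $H_1$ a small positive multiple
of $\sum_i\cos2\pi(\theta^s_i-a_i)$, where $a$ maximizes $Z$, and normalize. When
$H_1\in\mU$ is fixed, we translate the angles so that $Z$ is maximal at $0$.

We also extend the system to all momenta. Let $Q_0$ be the second order Taylor
polynomial of $H_0$ at $p_0$. Let $\chi(p)=\chi_0((p-p_0)/\varrho)$, where $\chi_0$ is a
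smooth compactly supported function equal to $1$ near $0$. The Hessian of
$\chi\,(H_0-Q_0)$ tends uniformly to zero with $\varrho$. We fix $\varrho$ so small that
\[
\tilde H_0:=Q_0+\chi\,(H_0-Q_0)
\]
satisfies \eqref{convex} on $\R^n$, with another constant $D$.

\subsection{Weak KAM theory and thin cohomologies}

Call $H\in C^2(\T^n\times\R^n\times\T)$ \emph{admissible} if $\partial_p^2H$ lies
between two positive multiples of the identity and $\partial_\theta H$ is bounded. Such
a Hamiltonian is Tonelli, with a complete flow. Let $L$ be its Lagrangian and $\phi$ its
time-one map. The following definitions apply on $\T^n$ and on its finite covers. Curves
are locally Lipschitz, and their intervals of definition have integer or infinite ends.
A curve is \emph{complete} if it is defined on $\R$. For a cohomology $c\in\R^n$, put
\[
A_c(\gamma):=\int\big(L(\gamma,\dot\gamma,t)-c\cdot\dot\gamma+\alpha(c)\big)\,dt .
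\]
Let $A^k_c(x,y)$ be the least value of $A_c$ on the curves going from $x$ at time $0$ to
$y$ at time $k\ge1$, and let $h_c:=\liminf_{k\to\infty}A^k_c$. A \emph{solution} $u$ and
a \emph{dual solution} $\check u$ at $c$ are continuous functions such that
\[
u(y)=\min_x\big(u(x)+A_c^1(x,y)\big),\qquad
\check u(x)=\max_y\big(\check u(y)-A_c^1(x,y)\big).
\]
The constant $\alpha(c)$ is the only one for which these exist. A continuous function
$u$ is \emph{dominated} if the \emph{defect}
\[
\Delta_u(\gamma):=A_c(\gamma)-u(\gamma(j))+u(\gamma(i))
\]
is nonnegative for every curve $\gamma$ on a compact interval $[i,j]$. Solutions and
dual solutions are dominated. A curve is \emph{calibrated} by $u$ if all its compact
segments have zero defect. It then minimizes the action with fixed ends. For a
semi-concave function $u$ on an open set, we write
\[
\mG_{c,u}:=\{(\theta,c+du(\theta)):\ u\text{ is differentiable at }\theta\}.
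\]
Recall that, if a sum of two semi-concave functions has a local minimum, both are
differentiable there. The following standard facts can be found in
\cite[Sections 1--4]{Be1}; see \cite{Fa1} for the autonomous theory.

\begin{itemize}
\item[(W1)] For $k\ge1$ and $c$ bounded, the functions $A_c^k$ are equi-semi-concave,
hence equi-Lipschitz. Minimizing curves exist, have uniformly bounded speed, and are
projections of orbits. For such an orbit, $(c-p(0),p(k)-c)$ is a superdifferential of
$A_c^k$ at the pair of endpoints.

\item[(W2)] Each $h_c(x,\cdot)$ is a solution and each $-h_c(\cdot,y)$ is a dual
solution. Solutions at bounded cohomologies are equi-semi-concave. A sequence of
solutions at $c_j\to c$ has, up to additive constants, a subsequence converging uniformly
to a solution at $c$. The same compactness holds for dual solutions.

\item[(W3)] Let $u$ be a solution. Then $\phi^{-1}(\mG_{c,u})\subset\mG_{c,u}$. The set
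$\mI(u)$ of the points $\gamma(0)$, for $\gamma$ complete and calibrated by $u$, is
compact. The function $u$ is differentiable on $\mI(u)$, and $\gamma$ is the projected
orbit of $(\gamma(0),c+du(\gamma(0)))$. The map $f:\gamma(0)\mapsto\gamma(1)$ is a
Lipschitz homeomorphism of $\mI(u)$. If $\check u$ is a dual solution, all points of
minimum of $u-\check u$ belong to $\mI(u)$.

\item[(W4)] The Aubry set $\{x:h_c(x,x)=0\}$ is not empty and lies in every $\mI(u)$. It
contains the accumulation points of $\gamma(k)$, $k\to\pm\infty$, for each complete
calibrated curve $\gamma$. Two solutions, or two dual solutions, which agree on it are
equal.
\end{itemize}

Near-integrability will be used only through the following property.

\begin{definition}
We say that $H$ is \emph{thin} at $c$ if, for every large enough integer $k$, any two
curves $\gamma_1,\gamma_2:[-k,k]\to\T^n$ calibrated by a common dominated function
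satisfy
\begin{equation}\label{eq:thin}
|\gamma_i^s(t)|\le\frac15,\qquad
|\gamma_1^s(t)-\gamma_2^s(t)|\le|\gamma_1^f(t)-\gamma_2^f(t)|+\frac1k
\qquad(0\le t\le1).
\end{equation}
\end{definition}

The next statement is proved in Section~\ref{sec:normal}.

\begin{prop}\label{thin}
For each $H_1\in\mU$ there is $\delta>0$ such that $\tilde H_0+\eps P$ is admissible and
thin at $c$ whenever $0<\eps<\delta$, $\|P-\chi H_1\|_{C^2}<\delta$, $c\in\Gamma$ and
$|c-p_0|<\delta$.
\end{prop}

Let $E$ be the closure of the smooth functions in $C^r(\T^n\times\T)$. It is a separable
Banach space. If $H$ is admissible and $V\in E$, then $H-V$ is admissible, with
Lagrangian $L+V$.

\begin{thm}\label{drift}
Let $H$ be admissible. The following holds for $V$ in a residual subset of $E$. If $H-V$
is thin at each point of a connected set $\Gamma_1\subset\R^n$, and if
$c_0,c_1\in\Gamma_1$, then $H-V$ has orbits with $p(0)=c_0$ and with $p(T)$ arbitrarily
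close to $c_1$ at some time $T\in\N$.
\end{thm}

\subsection{Derivation of Theorem~\ref{main} from Proposition~\ref{thin} and
Theorem~\ref{drift}}

Let $\mD(\rho)$ be the open set of $C^r$ Hamiltonians having an orbit segment, interior
to the phase space, with $\|p(T)-p(0)\|>\rho$ and $T\in\N$. We claim that each
$H_1\in\mU$ admits $\rho\in\,]0,1]$ such that
\begin{equation}\label{star}
H_0+\eps H_1'\in\overline{\mD(\rho)}\quad\text{whenever}\quad
H_1'\in\mS^r,\quad\|H_1'-H_1\|_{C^r}<\rho,\quad0<\eps<\rho.
\end{equation}
Take $\delta$ from Proposition~\ref{thin}, and an arc $\Gamma_1\subset\Gamma$ joining
$p_0$ to a point $c_1\neq p_0$ inside $\{|c-p_0|<\delta\}$. Choose
$l\in\,]0,\|c_1-p_0\|[$ such that $\chi=1$ on $\{\|p-p_0\|\le3l\}$. If $\rho\le l$ is
small, $H_1'$ and $\eps$ are as in \eqref{star}, and $\|V\|_{C^2}<\eps\delta/2$, then
Proposition~\ref{thin} applies to $P=\chi H_1'-V/\eps$. By Theorem~\ref{drift}, there are
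arbitrarily small $V\in E$ for which $\tilde H_0+\eps\chi H_1'-V$ has an orbit with
$p(0)=p_0$ and $\|p(T)-p_0\|>l$ for some $T\in\N$. Take the first such $T$. Since
$\dot p=O(\eps)$, the orbit stays in $\{\|p-p_0\|\le2l\}$ until time $T$ if $\rho$ is
small. So it is an orbit of $H_0+\eps H_1'-V$, and the claim follows.

For $H_1\in\mS^r$, let $\eps_0(H_1)$ be the supremum of the $\rho\in\,]0,1]$ satisfying
\eqref{star}, or $0$ if there is none. If \eqref{star} holds at $H_1$ with $\rho$, it
holds with $\rho-d$ at any point at distance $d<\rho$ from $H_1$. Hence $\eps_0$ is
$1$-Lipschitz, and it is positive on $\mU$. Set $\ell:=\eps_0/2$.

The pair $(\eps,H_1)$ depends continuously on $H=H_0+\eps H_1\ne H_0$, so $\mV$ and
$\mV_1$ are open. Each $H\in\mV$ is a limit of elements of $\mD(\rho)$ for some
$\rho>\ell(H_1)$, and those close enough to $H$ belong to $\mV_1$. \qed

\subsection{Proof of Theorem~\ref{drift}}\label{sec:proof}

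The proof relies on two propositions, established in the later sections. Consider an
admissible Hamiltonian and a point $c_0\in\R^n$, and set
\[
K:=\overline{\bigcup\nolimits_{k\ge0}\phi^k(\T^n\times\{c_0\})}.
\]
This set is closed and $\phi(K)\subset K$. We say that $c$ is \emph{reached} if
$\mG_{c,u}\subset K$ for some solution $u$ at $c$.

A \emph{box} is the image in $\T^n$ of a product of compact intervals with lengths in
$]0,1[$. A semi-concave function $v$, defined near a box $X$, is a \emph{well} at $c$ if
\begin{equation}\label{well}
\min_X(v-\check u)<\min_{\partial X}(v-\check u)
\quad\text{for every dual solution $\check u$ at $c$}.
\end{equation}

\begin{prop}\label{change}
The set of reached cohomologies is closed and contains $c_0$. It contains a neighborhood
of $c$ as soon as there is a well $v$ at $c$ with $\mG_{c,v}\subset K$.
\end{prop}

\begin{prop}\label{generic}
Let $H$ be admissible. For $V$ in a residual set $\mR\subset E$, the Hamiltonian $H-V$
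has the following property. If it is thin at $c$, and if $u$ is a solution at $c$ with
$\theta^f(\mI(u))=\T$, then there are a well $v$ at $c$ and $k\in\N$ such that
$\mG_{c,v}\subset\phi^k(\mG_{c,u})$.
\end{prop}

Proposition~\ref{change} is proved in Section~\ref{sec:change}, and
Proposition~\ref{generic} in Sections~\ref{sec:circles} and~\ref{sec:generic}.

Let $V\in\mR$, and let $\Gamma_1,c_0,c_1$ be as in Theorem~\ref{drift}. We work with
$H-V$. Suppose that $c\in\Gamma_1$ is reached, with $\mG_{c,u}\subset K$. By thinness,
$|\theta^s|\le1/5$ on $\mI(u)$. There are two cases.
\begin{enumerate}
\item If $\theta^f(\mI(u))\neq\T$, then $\mI(u)$ lies in the interior of a box, and $u$
itself is a well, by (W3).
\item If $\theta^f(\mI(u))=\T$, then Proposition~\ref{generic} gives a well $v$ with
$\mG_{c,v}\subset K$.
\end{enumerate}
By Proposition~\ref{change}, the reached points of $\Gamma_1$ form a nonempty, open and
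closed subset. So $\mG_{c_1,u}\subset K$ for some solution $u$ at $c_1$. Taking a point
$\theta$ where $u$ is minimal, we get $(\theta,c_1)\in K$. \qed

\section{Normal form and localization}\label{sec:normal}

We prove Proposition~\ref{thin}, writing $H_0,H_1$ for $\tilde H_0,\chi H_1$.
Admissibility is clear for small $\delta$. It is enough to take sequences
\[
\eps_j\to0^+,\qquad P_j\to H_1\text{ in }C^2,\qquad c_j\to p_0\text{ in }\Gamma,
\]
and to show that $H_0+\eps_jP_j$ is thin at $c_j$ for large $j$. In this section, $C$
denotes constants which depend neither on (large) $j$ nor on the curves considered.

\subsection{The rescaled system}

Set $\omega_j:=\partial H_0(c_j)$, so that $\omega_j^s=0$. The function
$H_1(\theta,p_0,t)-Z(\theta^s)$ is the $C^2$ limit of its Fej\'er sums. These contain
only harmonics $e^{2\pi i(k\cdot\theta+lt)}$ with $(k^f,l)\ne0$, for which
$k\cdot\omega+l\ne0$. Hence there are trigonometric polynomials $G_j(\theta,t)$ with
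\begin{equation}\label{homol}
H_1(\theta,p_0,t)+\omega\cdot\partial_\theta G_j+\partial_tG_j
\longrightarrow Z(\theta^s)\quad\text{in }C^2.
\end{equation}
By repeating each term of this sequence often enough, we also arrange that
\begin{equation}\label{slow}
\big(\sqrt{\eps_j}+|\omega_j-\omega|\big)\,\|G_j\|_{C^3}\longrightarrow0.
\end{equation}
Define variables $(q,I,\tau)\in\T^n\times\R^n\times\R$ by
\[
\theta=q+t\omega_j,\qquad
p=c_j+\sqrt{\eps_j}\,I+\eps_j\partial_\theta G_j(\theta,t),\qquad
\tau=\sqrt{\eps_j}\,t .
\]
This change preserves slow angles, and differences of angles at equal times. Put
\begin{align*}
F_j(J)&:=\eps_j^{-1}\big(H_0(c_j+\sqrt{\eps_j}J)-H_0(c_j)
-\sqrt{\eps_j}\,\omega_j\cdot J\big),\\
N_j(q,I,\tau)&:=F_j(I+\sqrt{\eps_j}\,\partial_\theta G_j)+P_j(\theta,p,t)
+\omega_j\cdot\partial_\theta G_j+\partial_tG_j .
\end{align*}
Substitution gives
\[
(p-c_j)\cdot d\theta-\big(H_0+\eps_jP_j-H_0(c_j)\big)dt
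=\sqrt{\eps_j}\,(I\cdot dq-N_j\,d\tau)+\eps_j\,dG_j .
\]
So the new Hamiltonian is $N_j$, and calibrated curves become \emph{minimizers} of its
Lagrangian $\Lambda_j$: on every compact real interval, they minimize the action among
the curves in $\T^n$ with the same ends.

Let $B:=\partial^2H_0(p_0)$. Since $\partial^2F_j(J)=\partial^2H_0(c_j+\sqrt{\eps_j}J)$,
it follows from \eqref{homol} and \eqref{slow} that
\begin{equation}\label{limit}
N_j\longrightarrow\tfrac12BI\cdot I+Z(q^s)
\end{equation}
with two derivatives in $(q,I)$, uniformly for bounded $I$ and all $q,\tau$. Moreover,
for all $I$,
\begin{equation}\label{global}
C^{-1}\mathrm{Id}\le\partial_I^2N_j\le C\,\mathrm{Id},\qquad
|\partial_qN_j|\le C(1+|I|).
\end{equation}
Taking Legendre transforms, we find that
$|\dot q|^2/C-C\le\Lambda_j\le C|\dot q|^2+C$. On bounded sets of velocities, the
$\Lambda_j$ are uniformly bounded with two derivatives in $(q,\dot q)$, and they converge
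uniformly to
\[
\Lambda:=\tfrac12B^{-1}\dot q\cdot\dot q-Z(q^s).
\]

\subsection{Localization of minimizers}

\begin{lem}\label{loc}
Minimizers of $\Lambda_j$ on intervals of length at least $1$ satisfy $|I|\le C$. For
each $\kappa>0$ there is $R\ge1$ such that, for $j\ge R$, every minimizer on an interval
$[\tau-R,\tau+R]$ satisfies $|q^s(\tau)|\le\kappa$.
\end{lem}

\begin{proof}
Comparison with a straight segment bounds the action on each unit interval. So
$|\dot q|\le C$, and hence $|I|\le C$, at some point of this interval. Gronwall's lemma
and \eqref{global} extend the bound to the whole interval.

Suppose that the second assertion fails. Translate time and extract a limit of the
equi-Lipschitz orbits $(q,I)$. The velocities converge too, by \eqref{limit}. We obtain a
minimizer $q:\R\to\T^n$ of $\Lambda$ with $|q^s(0)|\ge\kappa$. Add the constant $Z(0)$ to
$\Lambda$, so that $\Lambda\ge0$, with strict inequality where $q^s\neq0$. For
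$b-a\ge3$, one can go from $q(a)$ to $\{q^s=0\}$ in unit time, move there at constant
speed, and go to $q(b)$ in unit time. Thus
\[
\int_a^b\Lambda(q,\dot q)\,d\tau\le
C\Big(|q^s(a)|^2+|q^s(b)|^2+\frac1{b-a}\Big).
\]
The total action is therefore finite, which forces $\liminf|q^s|=0$ at both ends. The
same inequality now shows that the total action is zero. This contradicts
$q^s(0)\neq0$.
\end{proof}

Consider two curves as in the definition of thinness, and a time $t\in[0,1]$. Let
$(q_i,I_i)$, $i=1,2$, be the rescaled orbits, with the origin of $\tau$ moved to the time
$t$. They are defined for $|\tau|\le\sqrt{\eps_j}(k-1)$. We take $k$ so large that this
includes $[-1,1]$. The next lemma is Mather's crossing argument \cite{Ma1}.

\begin{lem}\label{lip}
We have $|I_2(0)-I_1(0)|\le C|q_2(0)-q_1(0)|$.
\end{lem}

\begin{proof}
Let $d$ be a shortest lift of $q_2(0)-q_1(0)$, and let $|e|\le\sqrt n$. Using affine
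corrections on $[-1,0]$ and on $[0,1]$, form two new curves. The first follows $q_1$,
passes through $q_1(0)+e$, then follows $q_2$. The second follows $q_2$, passes through
$q_1(0)$, then follows $q_1$. By the first variation formula, the total action changes by
\[
I_1(0)\cdot e-I_2(0)\cdot(e-d)-I_2(0)\cdot d+O(|e|^2+|d|^2).
\]
This change is nonnegative, because the old defects vanish and the new ones are
nonnegative. Thus $(I_2(0)-I_1(0))\cdot e\le C(|e|^2+|d|^2)$. Take $e$ in the direction
of $I_2(0)-I_1(0)$, and let $|e|$ decrease to $|d|$.
\end{proof}

\subsection{The difference of two orbits}

Let $\eta>0$ be a small number, to be fixed below; the constants $C$ do not depend on it.
Apply Lemma~\ref{loc} with a small $\kappa\le1/5$, and put
$T:=\sqrt{\eps_j}(k-1)-R$, which is positive for large $k$. Then $|q^s_i|\le\kappa$ on
$[-T,T]$, which gives the first inequality of \eqref{eq:thin}.

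Lift the curves to $\R^n$ so that $|q_i^s|\le\kappa$ and so that $|q_2^f(0)-q_1^f(0)|$ is
the distance in $\T$. Set $w=(x,y):=(q_2-q_1,I_2-I_1)$ and $Q:=-\partial^2Z(0)$. If
$\kappa$ is small and $j$ is large, \eqref{limit} and the mean value theorem give
\[
\dot x=By+O(\eta|w|),\qquad\dot y^s=Qx^s+O(\eta|w|),\qquad\dot y^f=O(\eta|w|)
\]
on $[-T,T]$. The vector $Y:=(x^s,(By)^s)$ is bounded by $C$ and satisfies
\[
\dot Y=\begin{pmatrix}0&\mathrm{Id}\\B^{ss}Q&0\end{pmatrix}Y+O(\eta|w|),
\]
where $B^{ss}$ is the slow block of $B$. As $B^{ss}$ and $Q$ are positive definite, the
eigenvalues of this matrix are real and nonzero. Take $\mu>0$ such that their moduli
exceed $2\mu$, and let
\[
M:=\max_{|\tau|\le T}e^{-\mu|\tau|}|w(\tau)|.
\]
We integrate the stable part of $Y$ from $-T$, and the unstable part from $T$:
\begin{equation}\label{Y}
\begin{aligned}
|Y(\tau)|&\le Ce^{-2\mu(T-|\tau|)}
+C\eta M\int_{-T}^Te^{-2\mu|\tau-s|}e^{\mu|s|}\,ds\\
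&\le C\big(e^{-\mu T}+\eta M\big)e^{\mu|\tau|}.
\end{aligned}
\end{equation}
Note that $|y|\le C(|Y|+|y^f|)$. Integrating from $0$ the equation for $y^f$, and then
the one for $x^f$, we get
\[
|y^f(\tau)|+|x^f(\tau)|\le C\big(|w(0)|+e^{-\mu T}+\eta M\big)e^{\mu|\tau|}.
\]
So $M\le C(|w(0)|+e^{-\mu T}+\eta M)$, and the last term is absorbed if $\eta$ is small.
By Lemma~\ref{lip}, $|w(0)|\le C|x(0)|$. Returning to \eqref{Y}, we obtain
\[
|x^s(0)|\le C\eta\big(|x^s(0)|+|x^f(0)|\big)+Ce^{-\mu T}.
\]
With $C\eta\le1/2$, this yields $|x^s(0)|\le|x^f(0)|+2Ce^{-\mu T}$. For fixed $j$, the
last term is less than $1/k$ when $k$ is large. Proposition~\ref{thin} is proved. \qed

\section{Changing the cohomology}\label{sec:change}

We prove Proposition~\ref{change}.

\begin{lem}\label{closed}
If $c_j\to c$, if the equi-semi-concave functions $u_j$ converge uniformly to $u$ on
$\T^n$, and if $\mG_{c_j,u_j}\subset K$, then $\mG_{c,u}\subset K$.
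\end{lem}

\begin{proof}
Let $u$ be differentiable at $\theta$. Choose $\theta_j\to\theta$ with $u_j$
differentiable at $\theta_j$. Every limit of the bounded sequence $du_j(\theta_j)$ is a
superdifferential of $u$ at $\theta$, hence equals $du(\theta)$. The lemma follows,
since $K$ is closed.
\end{proof}

\begin{lem}\label{propagate}
Let $X$ be a box or the whole torus. Let $v$ be semi-concave near $X$, with
$\mG_{c,v}\subset K$. Suppose that, for each $y\in\T^n$, the minimum of
$v+h_c(\cdot,y)$ over $X$ is not attained on $\partial X$. Then $c$ is reached.
\end{lem}

\begin{proof}
The function $u(y):=\min_{x\in X}(v(x)+h_c(x,y))$ is a minimum of solutions, hence a
solution. As the $A_c^k$ are equi-Lipschitz, there are integers $l_j\ge j$ such that
$\min_{j\le k\le l_j}A_c^k$ converges uniformly to $h_c$. The functions
\[
u_j(y):=\min_{x\in X}\ \min_{j\le k\le l_j}\big(v(x)+A_c^k(x,y)\big)
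\]
are equi-semi-concave and converge uniformly to $u$. By compactness, when $j$ is large
this minimum is attained, for every $y$, at a pair $(x,k)$ with $x$ interior to $X$.
Suppose that $u_j$ is differentiable at $y$. By (W1), a minimizing orbit for
$A_c^k(x,y)$ has $p(0)=c+dv(x)$ and $p(k)=c+du_j(y)$. It starts in $K$, so it ends in
$K$. Thus $\mG_{c,u_j}\subset K$, and Lemma~\ref{closed} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{change}]
Closedness follows from (W2) and Lemma~\ref{closed}. Lemma~\ref{propagate} with
$X=\T^n$ and $v=0$ shows that $c_0$ is reached.

Let $v$ be a well at $c$ on the box $X$, with $\mG_{c,v}\subset K$. The angles lift to
real coordinates near $X$, so we can define there $v_{c'}(x):=v(x)+(c-c')\cdot x$. Then
$\mG_{c',v_{c'}}\subset K$. We claim that Lemma~\ref{propagate} applies to
$(c',v_{c'})$ when $c'$ is close to $c$. Otherwise there are $c_j\to c$ and points $y_j$
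such that $v_{c_j}+h_{c_j}(\cdot,y_j)$ attains its minimum over $X$ on $\partial X$. By
(W2), a subsequence of $-h_{c_j}(\cdot,y_j)$ converges, up to constants, to a dual
solution at $c$. This dual solution violates \eqref{well}.
\end{proof}

\section{Invariant circles and their homoclinic orbits}\label{sec:circles}

We fix an admissible Hamiltonian $H$, with Lagrangian $L$. For $W\in E$ and a curve
$\gamma$, we write $\langle W,\gamma\rangle:=\int W(\gamma(t),t)\,dt$. The \emph{trace}
of $\gamma$ is the set of points $(\gamma(t),t\bmod1)$ in $\T^n\times\T$. We begin with
an argument of Ma\~n\'e \cite{Mn}.

\begin{lem}\label{mazur}
For $V$ in a residual set $\mR_1\subset E$, and for all $k\ge1$ and $l\in\Z^n$, the loops
which minimize the action of $L+V$ among the loops $[0,k]\to\T^n$ of homology $l$ all
have the same trace.
\end{lem}

\begin{proof}
The minimal action $F_{k,l}(V)$ is a concave Lipschitz function of $V$. Mazur's theorem
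\cite[Theorem 1.20]{Ph} states that a continuous convex function on a separable Banach
space is G\^ateaux differentiable on a dense $G_\delta$ set. Let $\mR_1$ be the set where
all the $F_{k,l}$ are G\^ateaux differentiable. If $\gamma$ is a minimizer for
$V\in\mR_1$, then $F_{k,l}(V+sW)\le F_{k,l}(V)+s\langle W,\gamma\rangle$ for all
$s\in\R$. So $\langle W,\gamma\rangle=dF_{k,l}(V)W$ for all $W\in E$, and this determines
the trace.
\end{proof}

In the rest of this section we work with $H-V$, under the assumption
\begin{equation}\tag{C}\label{C}
\begin{gathered}
V\in\mR_1,\quad H-V\text{ is thin at }c,\\
u\text{ is a solution at $c$, and $S:=\mI(u)$ satisfies }\theta^f(S)=\T .
\end{gathered}
\end{equation}
By \eqref{eq:thin}, $S$ is a $1$-Lipschitz graph over the circle of $\theta^f$. The
complete curves calibrated by $u$ will be called the \emph{orbits of $S$}. They stay in
$\{|\theta^s|\le1/5\}$. Constants implied by $O(\cdot)$ may depend on $V,c,u$ and on the
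homoclinic orbits considered: \emph{no uniformity will be needed}.

\subsection{Moving along the circle}

\begin{lem}\label{chain}
For every large integer $k$, any two points $x,x'\in S$ are joined by a curve in
$\{|\theta^s|<1/4\}$ whose duration and length are $O(k)$, and whose defect $\Delta_u$ is
$O(1/k)$. The constants do not depend on $x,x'$.
\end{lem}

\begin{proof}
If two orbits of $S$ have the same fast angle at some real time, they meet at that time,
by \eqref{eq:thin}. Exchanging them there produces calibrated curves, which are
projected orbits. So the two orbits coincide.

It follows that two periodic orbits of $S$, taken over a common period, have the same
homology. Their action $A_c$ is zero, while every loop has $A_c\ge0$. By
Lemma~\ref{mazur} they have the same trace. Thus the circle homeomorphism $f$ of (W3)
has at most one periodic orbit. By Poincar\'e's classification, it has a single minimal
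set. This set lies in the $\omega$-limit of $x$ and in the $\alpha$-limit of $x'$.

We can therefore go from $x$ to $x'$ by iterating $f$, with one jump of size at most
$1/k$. Fix a $1/k$-dense subset of $S$ with $O(k)$ elements. Replace each intermediate
point of our sequence by a nearest point of this subset, and then erase cycles. Since $f$
is Lipschitz, we obtain points $x=x_0,x_1,\dots,x_l=x'$ of $S$ with $l=O(k)$ and
\[
x_{i+1}=f(x_i)+e_i,\qquad|e_i|=O(1/k).
\]
Let $\gamma_i$ be the orbit of $S$ with $\gamma_i(0)=x_i$. As it is an extremal, the
curve
\[
[0,2]\ni t\longmapsto\gamma_i(t)+(1-|t-1|)\,e_i
\]
has defect $O(1/k^2)$. Defects are additive and nonnegative, so the same bound holds for
its first half, which joins $x_i$ to $x_{i+1}$. We concatenate these $l$ halves.
\end{proof}

If $w$ is dominated, the lemma gives $w(x')-w(x)\le u(x')-u(x)$ for all $x,x'\in S$. So
$w-u$ is constant on $S$. By (W4), \emph{the solution and the dual solution at $c$ are
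unique up to constants}, and both calibrate the orbits of $S$.

\subsection{The double cover}

Consider the double cover of $\T^n$ on which the first slow angle $\theta_1^s$ is taken
modulo $2$. Let $\sigma$ be its deck transformation. Functions on $\T^n$ are lifted
without a change of name. The lift of $u$ is a solution, with the same $\alpha(c)$. Its
set $\mI$ consists of two copies $S_0,S_1$ of $S$, one in each component of the preimage
of $\{|\theta^s|<1/4\}$. The curves of Lemma~\ref{chain} lift to either component. So a
dominated function on the cover differs from $u$ by a constant on each $S_i$, and
calibrates the orbits of $S_i$.

Let $\hat h$ be the function $h_c$ of the cover. Choose $\zeta_0$ in the Aubry set of the
cover, say $\zeta_0\in S_0$. Let $\zeta_1:=\sigma\zeta_0$, and let $\zeta\in S$ be their
projection. We have $\hat h(\zeta_i,\zeta_i)=h_c(\zeta,\zeta)=0$. By uniqueness we may
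assume that $u=h_c(\zeta,\cdot)$. Put
\[
\check u:=-h_c(\cdot,\zeta),\qquad v:=\hat h(\zeta_0,\cdot),\qquad
\check v:=-\hat h(\cdot,\zeta_1),\qquad m:=\hat h(\zeta_0,\zeta_1)\ge0 .
\]
Evaluating at $\zeta_0$ and $\zeta_1$, we find
\begin{equation}\label{values}
(v-u,\ \check v-u)=(0,-m)\text{ on }S_0,\qquad
(v-u,\ \check v-u)=(m,0)\text{ on }S_1 .
\end{equation}
Lifting curves from $\T^n$, we find
\begin{equation}\label{minmax}
u=\min(v,v\circ\sigma),\qquad\check u=\max(\check v,\check v\circ\sigma).
\end{equation}
A \emph{connection} is a complete curve on the cover which is calibrated by $v$ and not
by $u$. The projections of connections are the minimal homoclinic orbits mentioned in the
introduction.

\begin{lem}\label{connections}
\begin{enumerate}
\item There exists a connection. We have $v=u$ near $S_0$, and $\check v=\check u$ near
$S_1$.
\item The function $v-\check v$ is minimal exactly on $S_0\cup S_1$ and at the points
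$\gamma(k)$, for $\gamma$ a connection and $k\in\Z$. The latter points are not in
$S_0\cup S_1$.
\item If $\gamma$ is a connection, then $\Delta_u\le m$ on its segments, its projection
lies in $\{|\theta^s|\le1/5\}$ for large $|t|$, and
\[
d(\gamma(-k),S_0)+d(\gamma(k),S_1)=O(1/k)\qquad(k\to+\infty).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take minimizers from $\zeta_0$ to $\zeta_1$ whose actions tend to $m$, and extend them to
$\R$ by orbits of $S_0$ and $S_1$. Their total defects $\Delta_v$ tend to zero. After an
integer shift of time, each of them has $\theta^s_1\in\frac12+\Z$ at some time in
$[0,1]$. By (W1), a subsequence converges in $C^1$ on each interval $[i,i+1]$. The limit
is calibrated by $v$. It is not an orbit of $S_0$ or $S_1$, so it is a connection.

Let $\gamma$ be any connection. The increments of the sequence $(v-u)(\gamma(k))$ are the
defects $\Delta_u$ of the unit segments of $\gamma$. So this sequence is nondecreasing
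and not constant. By (W4), $\gamma(k)$ accumulates only on $S_0\cup S_1$. In view of
\eqref{values}, we conclude that $m>0$, that $\Delta_u\le m$ on segments, and that
$\gamma(k)$ tends to $S_0$ as $k\to-\infty$ and to $S_1$ as $k\to+\infty$. Item 1 now
follows from \eqref{values} and \eqref{minmax}.

In the same way, $(v-\check v)(\gamma(k))$ is nondecreasing, and it tends to $m$ at both
ends. So it is equal to $m$, and $\check v$ calibrates $\gamma$. The set $\mI(v)$
consists of $S_0\cup S_1$ and of the integer points of connections. We have shown that
$v-\check v=m$ on this set. Item 2 then follows from (W3), which also says that only one
complete curve calibrated by $v$ starts from each point of $\mI(v)$.

By item 1, there is $k_1$ such that the projection of $\gamma$ is calibrated by $u$ on
$]-\infty,-k_1]$ and by $\check u$ on $[k_1,\infty[$. Compare it with the orbit of $S$
which has the same fast angle at time $\pm k$. Thinness, applied on the interval of
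center $\pm k$ and radius $k-k_1$, gives the rest of item 3.
\end{proof}

\section{Nondegeneracy of the homoclinic orbits}\label{sec:generic}

We show that, for a generic $V$, each circle satisfying \eqref{C} has fewer than
\[
\nu:=8n+9
\]
connections, up to integer shifts of time. Proposition~\ref{generic} will follow.

\subsection{A counting lemma}

Call a loop $\gamma:[0,T]\to\T^n$, $T\in\N$, \emph{odd} if $\theta^s_1$ makes an odd
number of turns along it. For $V\in E$ and
$z=(c,a,\zeta,m)\in\R^n\times\R\times\T^n\times\R$, put
\[
A_{V,z}(\gamma):=\int_0^T\big(L(\gamma,\dot\gamma,t)+V(\gamma,t)
-c\cdot\dot\gamma+a\big)\,dt.
\]
Here the components of $z$ are free parameters, unrelated to each other. Given
$W=(W_1,\dots,W_\nu)\in E^\nu$ and $C\in\N$, let $\mB(W,C)$ be the set of $V\in E$ for
which there exists $z$, with $|c|,|a|,|m|\le C$, such that:
\begin{itemize}
\item[(i)] every odd loop satisfies $A_{V,z}(\gamma)\ge m-C|\gamma(0)-\zeta|$;
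\item[(ii)] for each $j\le\nu$ and each integer $k\ge C$, there is an odd loop $\gamma$
based at $\zeta$, of duration and length at most $Ck$, such that
\[
A_{V,z}(\gamma)\le m+C/k,\qquad\langle W_j,\gamma\rangle\ge1,\qquad
\langle W_i,\gamma\rangle=0\quad(i\ne j).
\]
\end{itemize}

\begin{lem}\label{count}
The set $\mB(W,C)$ is nowhere dense in $E$.
\end{lem}

\begin{proof}
Otherwise, there are $V_0\in E$ and $b>0$ such that its closure contains
$V_0+\sum s_iW_i$ for all $s\in[0,b]^\nu$. Let $k$ be large. For each of the $k^\nu$
points $s\in\{b/k,2b/k,\dots,b\}^\nu$, choose $V_s\in\mB(W,C)$ with
\[
\Big\|V_s-V_0-\sum s_iW_i\Big\|_{C^0}\le k^{-4},
\]
together with a corresponding parameter $z_s$. These parameters lie in a fixed compact
set of dimension $2n+2$, which is covered by $O(k^{8n+8})$ sets of diameter $k^{-4}$.
Since $\nu>8n+8$, there are $s\ne s'$ with $|z_s-z_{s'}|\le k^{-4}$. After exchanging
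them if necessary, we have $s'_j\le s_j-b/k$ for some $j$.

Let $\gamma$ be the loop given by (ii) for $V_s$, with this index $j$ and with $k^2$ in
place of $k$. Its duration and length are $O(k^2)$. Hence
\[
A_{V_{s'},z_{s'}}(\gamma)
=A_{V_s,z_s}(\gamma)+(s'_j-s_j)\langle W_j,\gamma\rangle+O(k^{-2})
\le m_s-\frac bk+O(k^{-2}).
\]
By (i) for $V_{s'}$, the left side is at least $m_s-O(k^{-4})$. The implied constants
depend only on $C$, so this is a contradiction for large $k$.
\end{proof}

\subsection{Closing the homoclinic orbits}

Fix a countable family $\mW$ of smooth nonnegative functions on $\T^n\times\T$, stable
under multiplication by positive integers, with the following property: for each point
and each neighborhood of it, some member of $\mW$ is positive at the point and supported
in the neighborhood.

\begin{lem}\label{closing}
Assume \eqref{C}. If there are $\nu$ connections which are distinct up to integer shifts
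of time, then $V\in\mB(W,C)$ for some $W\in\mW^\nu$ and $C\in\N$.
\end{lem}

\begin{proof}
Take $z=(c,\alpha(c),\zeta,m)$, with the notation of Section~\ref{sec:circles}, so that
$A_{V,z}=A_c$. An odd loop $\gamma$ lifts to a curve from $x$ to $\sigma x$, where $x$ is
a lift of $\gamma(0)$ nearest to $\zeta_0$. So $A_c(\gamma)\ge v(\sigma x)-v(x)$. As $v$
is Lipschitz and $v(\zeta_1)-v(\zeta_0)=m$, property (i) holds for large $C$.

Let $\gamma_1,\dots,\gamma_\nu$ be the connections, and $\bar\gamma_j$ their projections.
For $i\neq j$ and $l\in\Z$, the curves $\bar\gamma_j$ and $\bar\gamma_i(\cdot+l)$ are
different. Indeed their lifts are different, and they are not exchanged by $\sigma$
because both come from $S_0$. Two different projected orbits have different velocities
whenever they meet, so they meet at isolated times. The open set
$\{t:|\bar\gamma_j^s(t)|>1/4\}$ is not empty, and we can choose in it a time which avoids
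these countably many meetings. This gives a point of the trace of $\bar\gamma_j$ outside
\[
\{|\theta^s|\le1/4\}\ \cup\ \bigcup_{i\ne j}\operatorname{trace}(\bar\gamma_i).
\]
This union is closed, by item 3 of Lemma~\ref{connections}. So there is $W_j\in\mW$ which
vanishes on it and satisfies $\langle W_j,\bar\gamma_j\rangle\ge1$.

Let $k$ be large. By the same item, affine corrections of size $O(1/k)$ on the first and
last unit intervals turn $\gamma_j|_{[-k,k]}$ into a curve from $S_0$ to $S_1$, with
$\Delta_u\le m+O(1/k)$. Using Lemma~\ref{chain}, join $\zeta_0$ to its origin, and its end
to $\zeta_1$. The result projects to an odd loop based at $\zeta$, of duration and length
$O(k)$. For a loop $A_c=\Delta_u$, so its action is at most $m+O(1/k)$. All the pieces
that were removed, modified or added lie in $\{|\theta^s|<1/4\}$, where every $W_i$
vanishes. Thus (ii) holds for large $C$.
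\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Remove from $\mR_1$ the countably many sets $\mB(W,C)$, with $W\in\mW^\nu$ and $C\in\N$.
The remaining set $\mR$ is residual, by Lemma~\ref{count}. Let $V\in\mR$, and let $c,u$
be as in the proposition, so that \eqref{C} holds. By Lemma~\ref{closing}, there are
finitely many connections up to shifts. Let $\gamma$ be one of them. Since connections
accumulate only on $S_0\cup S_1$, Lemma~\ref{connections} shows that each $\gamma(k)$ is
a strict local minimum of $v-\check v$.

Take $k$ so large that $v=u$ near $\gamma(-k)$ and $\check v=\check u$ near $\gamma(k)$.
Let $U$ be a small neighborhood of $\gamma(k)$, identified with its projection to $\T^n$.
Then $v|_U$ satisfies \eqref{well} on a small box centered at $\gamma(k)$, because
$\check u$ is the only dual solution up to constants. So $v|_U$ is a well.

The semi-concave function $v$ is differentiable at $\gamma(k)$, so its differential is
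continuous at that point. If $U$ is small, the points of $\mG_{c,v}$ above $U$ are
therefore close to the point of the orbit of $\gamma$ at time $k$. By (W3), their images
under the $(-2k)$-th iterate of the lifted map belong to $\mG_{c,v}$. These images lie
above a small neighborhood of $\gamma(-k)$, where $v=u$. Projecting to $\T^n$, we obtain
$\mG_{c,v|_U}\subset\phi^{2k}(\mG_{c,u})$.
\end{proof}

This completes the proofs of Theorem~\ref{drift} and Theorem~\ref{main}.

\end{document}
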